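\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Mx}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Chemotaxis with rotational flux]
{Conservation of mass and eventual smoothness for chemotaxis with rotational flux
in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $u_t=\Delta u-\dv(uS\nabla v)$, $v_t=\Delta v-uv$ on a bounded domain
in $\R^n$, $n\ge 3$, with an arbitrary bounded matrix-valued sensitivity $S=S(x,u,v)$, and
for $n=3$ also its coupling to the Stokes equations. For nonnegative data $u_0\in L^1$,
$v_0\in L^\infty$ of any size we obtain global generalized solutions which conserve mass,
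become smooth after a finite time, and converge to equilibrium. This answers a question of
Lankeit-Winkler. If $\|S\|_{L^\infty}\|v_0\|_{L^\infty}<\pi$, the solutions are smooth for
all $t>0$, whatever the dimension. The proofs rest on scale-invariant estimates in
Morrey spaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded domain with smooth boundary and outer normal
$\nu$. Bacteria of density $u$ which consume a nutrient $v$ and are carried by a fluid with
velocity $w$ are described by the system
\begin{equation}\label{1.1}
 \begin{aligned}
  &u_t+w\cdot\nabla u=\Delta u-\dv\big(uS(x,u,v)\nabla v\big)&&\text{on }\Omega\times]0,\infty[,\\
  &v_t+w\cdot\nabla v=\Delta v-uv&&\text{on }\Omega\times]0,\infty[,\\
  &(\nabla u-uS\nabla v)\cdot\nu=\nabla v\cdot\nu=0&&\text{on }\partial\Omega\times]0,\infty[,
 \end{aligned}
\end{equation}
with initial data $u_0,v_0$. As in the model of Xue-Othmer \cite{XO}, the sensitivity is a
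matrix, so the flux may be rotated against $\nabla v$. We only assume that
$S\in C^2(\bar\Omega\times[0,\infty[^2;\R^{n\times n})$ has operator norm at most some number
$S_0>0$. We treat two cases. Either $w=0$ and $n\ge3$ is arbitrary, or $n=3$ and $w$ solves
the Stokes system
\begin{equation}\label{1.2}
  w_t=\Delta w-\nabla\Pi+u\nabla\phi,\quad \dv w=0,\quad
  w\big|_{\partial\Omega}=0,\quad w\big|_{t=0}=w_0
\end{equation}
for a given potential $\phi\in C^\infty(\bar\Omega)$.

When $S$ is the identity, problem \eqref{1.1} has an entropy. By localizing it,
Shi-Wang-Yang recently obtained global smooth solutions for large data, for $w=0$ in any
dimension \cite{SWY2} and for the Stokes coupling on $\R^3$ \cite{SWY1}. For general $S$ no
entropy is known, and the results for $n\ge3$ have needed further assumptions: small data
(Cao-Lankeit \cite{CL}), a small signal or decay of $S$ for large $u$ (Zhang \cite{Zhang}),
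nonlinear diffusion (see for instance Winkler \cite{W15b}), or radial symmetry
(W.~Tao \cite{WTao}).

The exception is a theorem of Winkler \cite{W15}, who for $w=0$ constructs global
generalized solutions for large data. His estimates allow the approximating densities to
concentrate on a null set, and they only give
\begin{equation}\label{1.3}
  \int_\Omega u(t)\,dx\le\int_\Omega u_0\,dx\quad\text{for almost every }t>0.
\end{equation}
In the plane, concentration can be excluded with the Moser-Trudinger inequality. This led to
conservation of mass and eventual smoothness, also in the presence of a fluid; see Winkler
\cite{W18}, \cite{W21} and Heihoff \cite{Heihoff}. For $n\ge3$, Lankeit-Winkler \cite{LW},
in the discussion following Theorem 2.7, record as open both the eventual smoothness of
generalized solutions and the more basic question whether equality holds in \eqref{1.3}.
Concentration also obstructs the passage to the limit in the force $u\nabla\phi$, and for
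\eqref{1.1}, \eqref{1.2} with $n=3$, general $S$ and large data we know of no earlier global
existence result in any class of solutions.

Here we answer both questions in the affirmative for every $n\ge3$, and we prove global
existence, with the same properties, for the Stokes coupling. We also show that solutions are
smooth for all $t>0$ if $S_0\|v_0\|_{L^\infty}<\pi$. The smallness conditions of Y.~Tao
\cite{Tao} and Baghaei-Khelghati \cite{BK} for scalar $S$, and of Zhang \cite{Zhang} for
general $S$, come from a bound for $u$ in $L^p$ with $p>n/2$, and their thresholds tend to $0$
as $n\to\infty$. Whether large solutions can be singular at intermediate times is not
decided here.

The guiding idea is taken from the work of Blatt-Struwe \cite{BS} on the supercritical
Lane-Emden heat flow. They replace the critical Lebesgue norm by a Morrey norm with the same
scaling, which they control by integrating by parts on each parabolic cylinder and by using
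maximal functions. In our setting the computation in \cite{BS}, Lemma 3.1, bounds the drift
$S\nabla v+w$ in its scale-invariant Morrey space. The bound is large, so there is no
contraction argument as in \cite{BS}. It does, however, force the bacteria to spread at every
scale. Our main step, Lemma \ref{lem3.4}, is a covering argument which turns this spreading
into higher integrability of $u$.

The results are stated in Section 2. Existence and conservation of mass are proved in
Section 3. Section 4 treats smoothness and ends with some open problems.

\section{Global existence and regularity}
For $x\in\bar\Omega$, $z=(x,t)$ and $r>0$ let
\[
 \Omega_r(x)=B_r(x)\cap\bar\Omega,\quad P_r(z)=\Omega_r(x)\times]t-r^2,t[,\quad
 Q_r(z)=\Omega_r(x)\times]t-r^2,t+r^2[.
\]
Functions of space and time are extended by $0$ for $t<0$. With exponents as in \cite{BS},
the Morrey norms in space and in space-time are
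\begin{align*}
 \|f\|^p_{L^{p,\lambda}(\Omega)}&=\sup_{x,\;0<r\le1}r^{\lambda-n}\int_{\Omega_r(x)}|f|^p\,dy,\\
 \|f\|^p_{L^{p,\mu}(\Omega\times]0,\infty[)}&=\sup_{z_0,\;0<r\le1}r^{\mu-n-2}\int_{P_r(z_0)}|f|^p\,dz.
\end{align*}
For constant $S$ the equations \eqref{1.1} are invariant under the scaling
$(u,v,w)\mapsto(R^2u,v,Rw)(Rx,R^2t)$. Thus the natural space for $\nabla v$ and $w$ is
$L^{2,2}(\Omega\times]0,\infty[)$.

For $n=3$ let $A$ be the Stokes operator and $\mathcal P$ the Helmholtz projection. There are
constants $C,c>0$ such that
\begin{equation}\label{2.1}
 \|e^{-tA}\mathcal Pf\|_{L^a}\le Ct^{-\frac32(\frac1p-\frac1a)}e^{-ct}\|f\|_{L^p},\quad t>0,
\end{equation}
whenever $1\le p\le a\le\infty$, $p<\infty$, $a>1$. For $p>1$ this is the standard consequence
of analyticity of the semigroup (Giga \cite{Giga}), and the case $p=1$ follows by duality.

We consider data satisfying
\begin{equation}\label{2.2}
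 0\le u_0\in L^1(\Omega),\quad m:=\int_\Omega u_0\,dx>0,\quad 0\le v_0\le K
\end{equation}
for some $K>0$. In the case of \eqref{1.2} we also assume that $w_0\in L^3_\sigma(\Omega)$,
the $L^3$-closure of the solenoidal test fields.

Following Winkler \cite{W15}, we call $(u,v,w)$ a \emph{generalized solution} if the
following holds. The functions $u,v$ are nonnegative, $u$ satisfies \eqref{1.3}, $v$ is bounded,
and with $\ell=\log(1+u)$ we have
$\nabla\ell,\nabla v\in L^2_{loc}(\bar\Omega\times[0,\infty[)$. The field $w$ vanishes or,
in the case of \eqref{1.2}, is given by
\begin{equation}\label{2.3}
 w(t)=e^{-tA}w_0+\int_0^te^{-(t-s)A}\mathcal P\big(u(s)\nabla\phi\big)\,ds.
\end{equation}
The function $v$ is a weak solution of its initial-boundary value problem in \eqref{1.1}.
Finally, for all $0\le\varphi\in C_c^\infty(\bar\Omega\times[0,\infty[)$ we have
\begin{equation}\label{2.4}
 \begin{split}
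 -\iint\ell\,(\varphi_t+w\cdot\nabla\varphi)\,dz&-\int_\Omega\log(1+u_0)\varphi(\cdot,0)\,dx\\
 &\ge\iint\Big(\nabla\ell-\frac{u}{1+u}S\nabla v\Big)\cdot(\varphi\nabla\ell-\nabla\varphi)\,dz.
 \end{split}
\end{equation}
A solution is \emph{smooth} on a time interval $I$ if $u,v,w\in C^{2,1}(\bar\Omega\times I)$
and the equations and boundary conditions hold classically.

\begin{theorem}\label{thm2.1}
Let $n\ge3$ and $w=0$, or let $n=3$ and let $w$ be governed by \eqref{1.2}. For any data as
above there is a global generalized solution of \eqref{1.1} with
\[
 \int_\Omega u(t)\,dx=\int_\Omega u_0\,dx\quad\text{for almost every }t>0.
\]
Moreover, $\sup_{t\ge0}\int_t^{t+1}\int_\Omega u^q\,dz<\infty$ whenever
\begin{equation}\label{2.5}
 1<q<1+\min\Big\{\frac2n,\frac{\pi^2}{S_0^2K^2}\Big\}.
\end{equation}
\end{theorem}

The same solution has the following regularity properties.

\begin{theorem}\label{thm2.2}
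i) If $S_0K<\pi$, the solution of Theorem \ref{thm2.1} is smooth on $]0,\infty[$.

ii) For arbitrary data the solution is smooth on $]T,\infty[$, where $T$ depends only on
$\Omega$, $\phi$, $S_0$, $K$, $m$ and $\|w_0\|_{L^3}$. As $t\to\infty$ it converges to
$(m/|\Omega|,0,0)$, uniformly on $\bar\Omega$.
\end{theorem}

\section{Proof of Theorem \ref{thm2.1}}
We regularize $S$ as in \cite{W15}. For $j\in\N$ let $S_j=\xi_j(x,u)S$, where
$\xi_j\in C_c^\infty(\Omega\times[0,\infty[)$, $0\le\xi_j\le1$, and where on any compact
subset of $\Omega\times[0,\infty[$ we have $\xi_j=1$ for large $j$. Choose smooth data
$u_{0j}>0$ of mass $m$, $0<v_{0j}\le K$, and solenoidal test fields $w_{0j}$ with
$\|w_{0j}\|_{L^3}\le\|w_0\|_{L^3}+1$, converging to the given data in $L^1\times L^2\times L^3$.

The regularized problem has homogeneous Neumann conditions, and the usual contraction
argument gives a local smooth solution $(u_j,v_j,w_j)$; see \cite{W12}, Lemma 2.1, and
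\cite{W15}, \cite{CL}. By the maximum principle $u_j>0$ and $0\le v_j\le K$. Since $S_j$
vanishes for large $u$, also $u_j\le C(j)$. Semigroup estimates then bound $w_j$ and
$\nabla v_j$, so the solution is global. Its mass equals $m$ at all times.

Until further notice we drop the index $j$, and we write
\[
 b=S_j(x,u,v)\nabla v,\qquad B=b+w.
\]
Then $|b|\le S_0|\nabla v|$, and $u_t=\dv(\nabla u-uB)$ with no flux through $\partial\Omega$.
Constants $C,c>0$ may depend on $\Omega,\phi,S_0,K,m,\|w_0\|_{L^3}$ and on the exponents in
use, but never on $j$. Subscripts indicate further dependence. For a cut-off function
$\zeta$, which need not vanish on $\partial\Omega$, we let
$[\zeta]=\zeta^2+|\nabla\zeta|^2+|\zeta\zeta_t|$.

Fix $0<R_0\le1/8$ such that for $x\in\bar\Omega$ and $r\le2R_0$ we have
$|\Omega_r(x)|\ge cr^n$ and Poincar\'e's inequality
$\int_{\Omega_r(x)}|h-\bar h|^2\le Cr^2\int_{\Omega_{2r}(x)}|\nabla h|^2$, with $\bar h$
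the mean over $\Omega_r(x)$. We also use the parabolic Sobolev inequality
\begin{equation}\label{3.1}
 \int_I\int_\Omega|h|^{2+4/n}dz\le C\sup_{t\in I}\|h(t)\|_{L^2}^{4/n}\int_I\|h(t)\|_{H^1}^2\,dt .
\end{equation}

\begin{lemma}\label{lem3.1}
i) We have $\sup_t\|w(t)\|_{L^{n,\infty}}\le C$ and
\begin{equation}\label{3.2}
 \|w(t)h\|_{L^2}\le C\|h\|_{H^1}\quad\text{for all }h\in H^1(\Omega),\ t>0.
\end{equation}

ii) We have $\|B\|_{L^{2,2}(\Omega\times]0,\infty[)}\le C$.

iii) For any $\varepsilon>0$ there is $c_\varepsilon>0$ such that, if
$v(z_0)\ge\varepsilon$, $r\le R_0$ and $r^2\le t_0$, then
$|\{v>\varepsilon/2\}\cap P_r(z_0)|\ge c_\varepsilon r^{n+2}$.
\end{lemma}

\begin{proof}
i) Only the Stokes case needs a proof; compare Yamazaki \cite{Yamazaki}. The first term in
\eqref{2.3} is bounded in $L^3$. Split the integral at $t-s=\rho^2$. By \eqref{2.1} with $p=1$
this writes it as $w'+w''$ with $\|w'\|^2_{L^2}\le C\rho$ and $\|w''\|_{L^\infty}\le C/\rho$.
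Hence its modulus exceeds $2C/\rho$ only on a set of measure at most $C\rho^3$. Since $\rho>0$
is arbitrary, this is the weak $L^3$-bound. H\"older's inequality in Lorentz spaces and the
embedding $H^1\subset L^{6,2}$ give \eqref{3.2}.

ii) For $k\ge0$ let $h=(v-k)_+$. Testing the equation for $v$ with $h\zeta^2$ and dropping the
consumption term, we get
\[
 \frac12\frac d{dt}\int_\Omega h^2\zeta^2dx+\int_\Omega|\nabla(h\zeta)|^2dx
 \le\int_\Omega h^2\big(|\nabla\zeta|^2+\zeta\zeta_t+\zeta\,w\cdot\nabla\zeta\big)dx.
\]
By \eqref{3.2} the last term is at most $C\|h\zeta\|_{H^1}\|h\nabla\zeta\|_{L^2}$. Thus
\begin{equation}\label{3.3}
 \frac d{dt}\int_\Omega h^2\zeta^2dx+\int_\Omega|\nabla(h\zeta)|^2dx\le C\int_\Omega h^2[\zeta]\,dx.
\end{equation}
Take $k=0$ and a time-independent cut-off between $B_r(x_0)$ and $B_{2r}(x_0)$. As $v\le K$,
we find $\int_{P_r(z_0)}|\nabla v|^2dz\le Cr^n$. The same bound for $w$ follows by
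inserting this cut-off in \eqref{3.2}.

iii) This is De Giorgi's argument. Let $k_i=(3-2^{-i})\varepsilon/4$, $r_i=(1+2^{-i})r/2$ and
$Y_i=r^{-n-2}|\{v>k_i\}\cap P_{r_i}(z_0)|$. From \eqref{3.3}, \eqref{3.1} and $v\le K$ we obtain
$Y_{i+1}\le C_\varepsilon C^iY_i^{1+2/n}$. If $Y_0$ is below some $c_\varepsilon>0$, then
$Y_i\to0$, and so $v(z_0)\le3\varepsilon/4$.
\end{proof}

The Morrey bound for $B$ makes positivity of $u$ spread forward in time, uniformly at all
scales. The proof uses the logarithmic estimate of Moser \cite{Moser}, whose global form is
the basis of \cite{W15}.

\begin{lemma}\label{lem3.2}
For any $\delta,\eta>0$ there is $\tau>0$ with the following property. If $\rho\le R_0$, $k>0$
and $|\{u\ge k\}\cap P_\rho(x_0,t_1)|\ge\delta\rho^{n+2}$, then
\[
 |\{x\in\Omega_\rho(x_0);\ u(x,t_1)<\tau k\}|\le\eta\rho^n.
\]
The same is true for $\rho=1$ with $\Omega$ in place of $\Omega_\rho(x_0)$.
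\end{lemma}

\begin{proof}
Let $L=\log(1/\tau)\ge2$ and $y=\Phi(u)=\log\frac{u+k}{u+\tau k}$. Then
$0\le\Phi\le L$ and $(\Phi')^2\le\Phi''\le u^{-2}$. For $\zeta=\zeta(x)$, Young's inequality
therefore gives
\begin{equation}\label{3.4}
 \begin{split}
 \frac d{dt}\int_\Omega y\zeta^2dx
 &=-\int_\Omega(\nabla u-uB)\cdot\big(\zeta^2\Phi''(u)\nabla u+2\Phi'(u)\zeta\nabla\zeta\big)dx\\
 &\le-\frac12\int_\Omega|\nabla y|^2\zeta^2dx+C\int_\Omega\big(|B|^2\zeta^2+|\nabla\zeta|^2\big)dx.
 \end{split}
\end{equation}
Let $I=]\max\{0,t_1-\rho^2\},t_1[$, and center all balls at $x_0$. With a cut-off between
$B_{4\rho}$ and $B_{8\rho}$, Lemma \ref{lem3.1}.ii) yields
$\int_I\int_{\Omega_{4\rho}}|\nabla y|^2dz\le CL\rho^n$.

The times $t\in I$ with $|\{u(t)\ge k\}\cap\Omega_\rho|\ge\delta\rho^n/2$ form a set of measure at
least $c\delta\rho^2$. At one such time $t_2$ we have
$\int_{\Omega_{4\rho}}|\nabla y|^2dx\le C_\delta L\rho^{n-2}$. Since $y\le\log2$ where $u\ge k$,
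Poincar\'e's inequality shows that $\int_{\Omega_{2\rho}}y(t_2)\,dx\le C_\delta\sqrt L\rho^n$.
Now integrate \eqref{3.4} from $t_2$ to $t_1$ with a cut-off between $B_\rho$ and $B_{2\rho}$ to get
\[
 \int_{\Omega_\rho}y(t_1)\,dx\le C_\delta\sqrt L\,\rho^n.
\]
As $y\ge L-\log2$ where $u<\tau k$, the claim follows for large $L$. For the last
assertion use $\zeta=1$ and Poincar\'e's inequality on $\Omega$.
\end{proof}

Next we estimate powers of $u$ with a weight depending on $v$. Such weights were used for
\eqref{1.1} by Y.~Tao \cite{Tao} and were refined in \cite{BK}. We need a localized version,
and we need it also for exponents below $1$.

\begin{lemma}\label{lem3.3}
i) Let $p>0$, $p\ne1$, and let $\Lambda>0$ satisfy $\sqrt p\,S_0\Lambda<\pi$. There is a smooth
function $g>0$ on $[0,\Lambda]$ such that for any cut-off function $\zeta$ with $v\le\Lambda$ on its
support the functions $F=u^pg(v)^{1-p}$ and $h=u^{p/2}\zeta$ satisfy
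\begin{equation}\label{3.5}
 \begin{split}
 \sgn(p-1)\frac d{dt}\int_\Omega F\zeta^2dx
 +c_\Lambda\int_\Omega\Big(|\nabla h|^2&+h^2\big(|\nabla\log u|^2+|B|^2+uv\big)\Big)dx\\
 &\le C_\Lambda\int_\Omega u^p[\zeta]\,dx.
 \end{split}
\end{equation}

ii) For $q$ as in \eqref{2.5} and all $t\ge0$ we have $\int_t^{t+1}\int_\Omega(uv)^q\,dz\le C$.

iii) Let $1<q_0<1+2/n$, $r\le R_0$, $t_0>0$, and suppose that $v\le1/S_0$ on the cylinder
$D=\Omega_{2r}(x_0)\times]t_0,t_0+4r^2[$. Then
\begin{equation}\label{3.6}
 \Big(r^{-n-2}\int_{t_0}^{t_0+2r^2}\int_{\Omega_r(x_0)}u^{q_0}dz\Big)^{1/q_0}
 \le Cr^{-n-2}\int_Du\,dz.
\end{equation}
\end{lemma}

\begin{proof}
i) Choose $\kappa>\sqrt p\,S_0/2$ and $\alpha>0$ with $\kappa\Lambda+\alpha<\pi/2$, and let
$g=\cos(\kappa v+\alpha)$. Write $D_t=\partial_t+w\cdot\nabla$, $\psi=u/g$ and $X=\nabla\log\psi$. Then
\[
 D_tg=\Delta g+gG,\quad\text{where }G=\kappa^2|\nabla v|^2+\kappa\tan(\kappa v+\alpha)\,uv,
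\]
and hence
\[
 D_tF=p\psi^{p-1}\dv(\nabla u-ub)+(1-p)\psi^p(\Delta g+gG).
\]
Multiply by $\zeta^2$, integrate by parts, and insert $\nabla u=g\nabla\psi+\psi\nabla g$. There are
no boundary terms, and the two terms containing $\nabla g\cdot\nabla\psi$ cancel. We obtain
\[
 \begin{split}
 \frac d{dt}\int_\Omega F\zeta^2dx&+(p-1)\int_\Omega F\zeta^2\big(p|X|^2-p\,b\cdot X+G\big)dx\\
 &=\int_\Omega\big(FD_t\zeta^2-(\nabla F-pFb)\cdot\nabla\zeta^2\big)dx.
 \end{split}
\]
Since $4\kappa^2>pS_0^2$, we have
\[
 p|X|^2-p\,b\cdot X+G\ge c_\Lambda\big(|X|^2+|\nabla v|^2+uv\big).
\]
Moreover, $F$ is comparable to $u^p$, and
$|\nabla\log u|+|\nabla F|/F\le C_\Lambda(|X|+|\nabla v|)$. By \eqref{3.2} the term containing
$w$ is at most $C_\Lambda\|h\|_{H^1}\|u^{p/2}\nabla\zeta\|_{L^2}$. Young's inequality now gives
\eqref{3.5} with $|\nabla v|$ in place of $|B|$, and a second use of \eqref{3.2} gives \eqref{3.5}.

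ii) Apply i) with $p=q-1<1$, $\Lambda=K$ and $\zeta=1$. Since $\int_\Omega u^pdx\le Cm^p$,
we get $\int_t^{t+1}\int_\Omega u^qv\,dz\le C$. Finally, $v^q\le K^{q-1}v$.

iii) Apply i) with $p=nq_0/(n+2)<1$ and $\Lambda=1/S_0$. Let $\zeta=1$ on the smaller
cylinder, let $\zeta$ vanish near $\partial B_{2r}(x_0)$ and near $t=t_0+4r^2$, and let
$[\zeta]\le Cr^{-2}$. Integration of \eqref{3.5} from any $t\ge t_0$ up to $t_0+4r^2$ gives
\[
 \sup_{t_0\le t\le t_0+4r^2}\|h(t)\|^2_{L^2}+\int_{t_0}^{t_0+4r^2}\|h\|_{H^1}^2dt
 \le Cr^{-2}\int_Du^pdz.
\]
The claim follows from \eqref{3.1} and H\"older's inequality.
\end{proof}

By part ii), mass can concentrate only in ``holes'' where the nutrient is exhausted. To
exclude this we distinguish two kinds of holes. If nutrient is present nearby a little later,
the bacteria spread into it and are detected by the product $uv$. Otherwise the hole opens
into a much larger one, where they stay for a much longer time, and its contribution
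can be absorbed.

\begin{lemma}\label{lem3.4}
For $q$ as in \eqref{2.5} and all $t_*\ge0$ we have $\int_{t_*}^{t_*+1}\int_\Omega u^q\,dz\le C$.
\end{lemma}

\begin{proof}
Fix $q<q_0<1+2/n$ and let $\varepsilon=1/S_0$. With the weight $\omega(t)=e^{-|t-t_*|}$ set
\[
 J=\iint u^q\omega\,dz.
\]
This number is finite because $u=u_j$ is bounded. The maximal function
\[
 \Mx f(z)=\sup_{0<\rho\le1}\rho^{-n-2}\int_{Q_\rho(z)}|f|\,dz'
\]
satisfies $\iint(\Mx f)^q\omega\,dz\le C\iint|f|^q\omega\,dz$, since $\omega$ varies by a bounded
factor on intervals of bounded length.

Let $\delta>0$ be small and let $M\ge16$; both will be chosen at the end. The sets $Q_r(z)$
are the balls of the metric $\varrho(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$ on
$\bar\Omega\times\R$. Let $d(z)$ be the distance from $z$ to the closed set
\[
 \Sigma=\{t\le0\}\cup\{t>0,\ v\ge\varepsilon\}.
\]
Lemma \ref{lem3.3}.ii) gives $\int_\Sigma u^q\omega\,dz\le C$. Let $r_0=R_0/(6M)$. Covering
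$\{d\ge16r_0\}$ with balls of radius $r_0$, from \eqref{3.6} and the bound on the mass we
get $\int_{\{d\ge16r_0\}}u^q\omega\,dz\le C_M$.

It remains to treat the set $\{0<d<16r_0\}$. For each $r\in\{r_0,r_0/2,r_0/4,\dots\}$ choose
a maximal $r$-separated subset of $\{8r\le d<16r\}$. List all these points as
$z_i=(x_i,t_i)$, with radii $r_i$. The balls $Q_{r_i}(z_i)$ cover $\{0<d<16r_0\}$. On
$Q_i^*=Q_{2r_i}(z_i)$ we have $6r_i\le d\le18r_i$, so the sets $Q_i^*$ have overlap at
most $C(n)$.

Let $k_i>0$ be the largest number with $|\{u\ge k_i\}\cap Q_i^*|\ge\delta r_i^{n+2}$. Then
$|\{u>k_i\}\cap Q_i^*|\le\delta r_i^{n+2}$. By \eqref{3.6} with $t_0=t_i-r_i^2$ and by
H\"older's inequality,
\[
 \int_{Q_{r_i}(z_i)}u^qdz\le Cr_i^{n+2}\Big(r_i^{-n-2}\int_{Q_i^*}u\,dz\Big)^q
 \le Ck_i^qr_i^{n+2}+C\delta^{q-1}\int_{Q_i^*}u^qdz.
\]
Summation over $i$ gives
\begin{equation}\label{3.7}
 J\le C_M+C\delta^{q-1}J+C\sum_i\omega(t_i)k_i^qr_i^{n+2}.
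\end{equation}
To estimate the last sum, for a given index write $r=r_i$, $R=Mr$, and let
\[
 D_i=\Omega_{5R}(x_i)\times[t_i+6r^2,t_i+25R^2].
\]
We say that $i\in\mathcal I_1$ if $D_i$ meets $\Sigma$, and that $i\in\mathcal I_2$ otherwise.

\smallskip\noindent\emph{The indices in $\mathcal I_1$.}
Let $z'=(x',t')\in D_i\cap\Sigma$. Then $t'>6r^2$, so $v(z')\ge\varepsilon$. By Lemma
\ref{lem3.1}.iii) we have $v>\varepsilon/2$ on a subset of $P_r(z')$ of measure at least
$c_\varepsilon r^{n+2}$. For every $t\in]t'-r^2,t'[$ we have
\[
 Q_i^*\subset P_{6R}(x_i,t),\qquad\Omega_r(x')\subset\Omega_{6R}(x_i).
\]
Apply Lemma \ref{lem3.2} at each such time, with $\rho=6R\le R_0$, with
$\delta(6M)^{-n-2}$ in place of $\delta$, and with $\eta=c_\varepsilon(6M)^{-n}/2$.
We find that $uv\ge c_{\delta,M}k_i$ on a subset of $P_r(z')$ of measure at least
$c_\varepsilon r^{n+2}/2$. For $z\in Q_r(z_i)$ we have $P_r(z')\subset Q_{6R}(z)$, and therefore
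$k_i\le C_{\delta,M}\Mx(uv)(z)$. Bounded overlap and Lemma \ref{lem3.3}.ii) now give
\begin{equation}\label{3.8}
 \sum_{i\in\mathcal I_1}\omega(t_i)k_i^qr_i^{n+2}
 \le C_{\delta,M}\iint\big(\Mx(uv)\big)^q\omega\,dz\le C_{\delta,M}.
\end{equation}

\smallskip\noindent\emph{The indices in $\mathcal I_2$.}
First fix the radius $r$. If $i,l\in\mathcal I_2$ have this radius and
$\varrho(z_i,z_l)<R$, we claim that
\begin{equation}\label{3.9}
 |t_i-t_l|<262\,r^2.
\end{equation}
Indeed, there is $z'\in\Sigma$ with $\varrho(z',z_i)<16r\le R$. Then $|x'-x_l|<2R$ and
$t'<t_l+2R^2$. Since $z'\notin D_l$, we must have $t'<t_l+6r^2$, and so
$t_i<t'+256r^2<t_l+262r^2$. Exchanging $i$ and $l$ proves \eqref{3.9}.

Among the points $z_i$ with $i\in\mathcal I_2$ and radius $r$ choose a maximal $R$-separated
family $(z_l)_{l\in\mathcal L_r}$. Assign to each such $i$ an index $l(i)\in\mathcal L_r$ with
$\varrho(z_i,z_{l(i)})<R$. For $l=l(i)$, inequality \eqref{3.9} shows that
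\[
 G_i:=\Omega_r(x_i)\times]t_i+268r^2,t_i+269r^2[\ \subset\
 E_l:=\Omega_{2R}(x_l)\times]t_l+6r^2,t_l+531r^2[.
\]
By Lemma \ref{lem3.2} with $\rho=17r$ we have $u\ge c_\delta k_i$ on at least half of $G_i$.
It is essential that $c_\delta$ does not depend on $M$. For fixed $r$ the sets $G_i$ have
overlap at most $C(n)$, whence
\[
 \sum_{l(i)=l}k_i^qr^{n+2}\le C_\delta\int_{E_l}u^qdz.
\]
Now $E_l$ is a thin layer at the bottom of $D_l$, with $|E_l|\le CM^{-2}R^{n+2}$, and
$v<\varepsilon$ on $D_l$. Use H\"older's inequality and then \eqref{3.6} with radius $2R$ and
$t_0=t_l+6r^2$. With $\gamma=2(1-q/q_0)>0$ this gives
\[
 \int_{E_l}u^qdz\le CM^{-\gamma}R^{n+2}\Big(R^{-n-2}\int_{D_l}u\,dz\Big)^q
 \le CM^{-\gamma}\int_{H_l}(\Mx u)^qdz,
\]
where
\[
 H_l=\Omega_R(x_l)\times]t_l+2R^2,t_l+3R^2[.
\]
In the last step we used that $D_l\subset Q_{6R}(z)$ for all $z\in H_l$.

The sets $H_l$, for all $l\in\mathcal L_r$ and all $r$ together, have overlap at most $C(n)$.
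To see this let $z\in H_l$. Then $Q_R(z)\subset D_l$ and $\varrho(z,z_l)<2R$, so
$R\le d(z)\le3R$. Thus $z$ determines $r$ up to two choices, and for fixed $r$ the points
$z_l$ are $R$-separated. We conclude that
\begin{equation}\label{3.10}
 \sum_{i\in\mathcal I_2}\omega(t_i)k_i^qr_i^{n+2}
 \le C_\delta M^{-\gamma}\iint(\Mx u)^q\omega\,dz\le C_\delta M^{-\gamma}J.
\end{equation}

Together, \eqref{3.7}, \eqref{3.8} and \eqref{3.10} give
$J\le(C\delta^{q-1}+C_\delta M^{-\gamma})J+C_{\delta,M}$. Choose first $\delta$ and then $M$
so that the factor in front of $J$ is at most $1/2$. Then $J\le C$.
\end{proof}

We now restore the index $j$ and pass to the limit, much as in \cite{W15}.

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Test the equation for $v_j$ with $1$ and with $v_j$, and the equation for $u_j$ with
$1/(1+u_j)$. For $\ell_j=\log(1+u_j)\le u_j$ we obtain
\begin{equation}\label{3.11}
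 \int_0^\infty\!\!\int_\Omega\big(u_jv_j+|\nabla v_j|^2+|\nabla\ell_j|^2\big)dz\le C.
\end{equation}
The approximations satisfy \eqref{2.4} with equality, for $S_j$ and $u_{0j}$ and for test
functions of either sign. Hence for any $T>0$ the derivatives $\partial_t\ell_j$ and
$\partial_tv_j$ are bounded in $L^1(0,T;H^{n}(\Omega)^*)$. By the Aubin-Lions lemma
(\cite{Simon}, Corollary 4), along a subsequence $\ell_j\to\ell=\log(1+u)$ and $v_j\to v$
almost everywhere, strongly in $L^2(\Omega\times]0,T[)$, and weakly in $L^2(0,T;H^1)$, for
every $T$.

By Lemma \ref{lem3.4} and Vitali's theorem, $u_j\to u$ in $L^1(\Omega\times]0,T[)$. This
proves that $\int_\Omega u(t)\,dx=m$ for almost every $t$. The $L^q$-bound follows from
Fatou's lemma. In the Stokes case, \eqref{2.1} with $p=1$, $a=2$ shows that $w_j$ converges in
$L^2(\Omega\times]0,T[)$ to the field $w$ given by \eqref{2.3}. In particular, $v$ solves its
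equation weakly.

By Lemmas \ref{lem3.1}.i) and \ref{lem3.4} and by \eqref{3.11}, the functions
$f_j=u_jv_j+w_j\cdot\nabla v_j$ are bounded in $L^s(\Omega\times]0,T[)$ for some $s>1$. Since
$v_j\to v$ boundedly almost everywhere, we get
\[
 \int_0^T\!\!\int_\Omega|\nabla(v_j-v_k)|^2dz\le\frac12\|v_{0j}-v_{0k}\|^2_{L^2}
 +\int_0^T\!\!\int_\Omega|f_j-f_k||v_j-v_k|\,dz\to0
\]
as $j,k\to\infty$. Thus $\frac{u_j}{1+u_j}S_j\nabla v_j\to\frac u{1+u}S\nabla v$ strongly in
$L^2$. All terms in \eqref{2.4} therefore converge, except for
$\iint\varphi|\nabla\ell_j|^2dz$, which is weakly lower semicontinuous. So \eqref{2.4} holds
in the limit.
\end{proof}

\section{Smoothness for ``small'' signals and for large times}
\subsection{A subcritical Morrey bound}
We again drop the index $j$. Let $\Gamma(x,y,t)=\Gamma(y,x,t)$ be the Neumann heat kernel of
$\Omega$. For $0<t\le1$ it satisfies the Gaussian bounds (see \cite{EI}, \cite{GS})
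\begin{equation}\label{4.1}
 ct^{-n/2}e^{-C|x-y|^2/t}\le\Gamma,\qquad
 \Gamma+\sqrt t\,|\nabla_y\Gamma|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}

\begin{lemma}\label{lem4.1}
Suppose that $v\le\Lambda$ for $t\ge T\ge0$, where $S_0\Lambda<\pi$, and let $0<R\le R_0$. Then
\[
 u+|\nabla v|+|w|\le C_{\Lambda,R}\quad\text{on }\Omega\times[T+6R^2,\infty[.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\Lambda$ and $R$. Fix $1<p<2$ with
$\sqrt p\,S_0\Lambda<\pi$. For $t_0\ge T+R^2$ and $r\le R$ write $P_r=P_r(z_0)$ and set
\[
 U(r)=r^{-n-2}\int_{P_r}u\,dz,\qquad\beta(r)=r^{-n-1}\int_{P_r}|B|\,dz.
\]

\smallskip\noindent\emph{A reverse H\"older inequality.}
Let $p_1=p(1+2/n)$ and $3r/4\le\rho<\sigma\le r$, and take norms with respect to
$r^{-n-2}dz$. From \eqref{3.5}, \eqref{3.1} and interpolation, for some $N>0$ we get
\[
 \|u\|_{L^{p_1}(P_\rho)}\le C\Big(\frac r{\sigma-\rho}\Big)^{2/p}\|u\|_{L^p(P_\sigma)}
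 \le\frac12\|u\|_{L^{p_1}(P_\sigma)}+C\Big(\frac r{\sigma-\rho}\Big)^NU(r).
\]
The standard iteration lemma (\cite{Giusti}, Lemma 6.1) yields
$\|u\|_{L^{p_1}(P_{3r/4})}\le CU(r)$. Using \eqref{3.5} once more, we find
\begin{equation}\label{4.2}
 \int_{\Omega_{r/2}(x_0)}u^p(t_0)\,dx
 +\int_{P_{r/2}}u^p\big(r^{-2}+|\nabla\log u|^2+|B|^2\big)dz\le Cr^nU(r)^p.
\end{equation}
In particular, $\|u(t)\|_{L^p}\le C$ for $t\ge T+R^2$. Since $p>1$, by \eqref{2.1} and
\eqref{2.3} there is $a>n$ with $\|w(t)\|_{L^a}\le C$ for $t\ge T+2R^2$.
From now on let $t_0\ge T+3R^2$.

\smallskip\noindent\emph{The drift is small at all but boundedly many scales.}
We use the heat kernel representation of the signal, which is also exploited in
\cite{SWY1}. We have $(\partial_t-\Delta)v^2\le-|\nabla v|^2+K^2|w|^2$, and
$\int_\Omega\Gamma(x_0,y,s)|w|^2dy\le Cs^{-n/a}$ with $n/a<1$. Since $0\le v\le K$,
Duhamel's formula for $v^2(z_0)$ gives
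\begin{equation}\label{4.3}
 \int_{t_0-R^2}^{t_0}\int_\Omega\Gamma(x_0,y,t_0-t)|B|^2\,dy\,dt\le C.
\end{equation}
For $0<\sigma<1$ split $P_r$ at the time $t_0-\sigma^2r^2$. By the Cauchy-Schwarz inequality,
Lemma \ref{lem3.1}.ii) and \eqref{4.1},
\[
 \beta(r)\le C\sigma+C_\sigma\Big(\int_{t_0-r^2}^{t_0-\sigma^2r^2}\int_\Omega
 \Gamma(x_0,y,t_0-t)|B|^2\,dy\,dt\Big)^{1/2}.
\]
For $r=2^{-k}R$, $k\ge0$, these time intervals have overlap at most $C_\sigma$. By \eqref{4.3},
for any $\eta>0$ we therefore have $\beta(2^{-k}R)\le\eta$ for all but at most $C_\eta$
values of $k$. For the remaining ones, $\beta\le C$ by Lemma \ref{lem3.1}.ii).

\smallskip\noindent\emph{Iteration over scales.}
Let $0<\theta\le1/4$ and $t_0-\theta^2r^2\le t_1\le t_0$. Put
$\varphi(y,t)=\Gamma(x_0,y,t_1+\theta^2r^2-t)$, and let $\zeta$ be a cut-off between $P_{r/4}$
and $P_{r/2}$. Then
\[
 \frac d{dt}\int_\Omega u\varphi\zeta\,dy=\int_\Omega\big((u\nabla\varphi-\varphi\nabla u)\cdot\nabla\zeta
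 +u\varphi\zeta_t+uB\cdot\nabla(\varphi\zeta)\big)dy.
\]
For $t\le t_1$, \eqref{4.1} gives $\varphi+r|\nabla\varphi|\le Cr^{-n}$ on
$P_{r/2}\setminus P_{r/4}$ and $|\nabla(\varphi\zeta)|\le C(\theta r)^{-n-1}$ everywhere.
Also $\varphi(\cdot,t_1)\ge c(\theta r)^{-n}$ on $\Omega_{\theta r}(x_0)$. We write
\[
 |\nabla u|=\big(u^p|\nabla\log u|^2\big)^{\frac12}\big(u^{2-p}\big)^{\frac12},\qquad
 u|B|=\big(u^p|B|^2\big)^{\frac1{2p}}\big(u^p\big)^{\frac1{2p}}|B|^{1-\frac1p}
\]
and use H\"older's inequality and \eqref{4.2}. With $C_1$ independent of $\theta$ we obtain
\begin{equation}\label{4.4}
 (\theta r)^{-n}\int_{\Omega_{\theta r}(x_0)}u(t_1)\,dx
 \le C_1\big(1+\theta^{-n-1}\beta(r)^{1-1/p}\big)U(r).
\end{equation}
Averaging in $t_1$ gives the same bound for $U(\theta r)$.

Fix $\theta\le1/4$, a power of $1/2$, with $2C_1\le\theta^{-1/2}$. Then fix $\eta$ with
$\eta^{1-1/p}\le\theta^{n+1}$. For $r=\theta^kR$ we get
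$U(\theta r)\le\theta^{-1/2}U(r)$, with at most $C$ exceptional values of $k$, for which
$U(\theta r)\le CU(r)$. Hence $U(\theta^kR)\le C\theta^{-k/2}$ for all $k$. Using \eqref{4.4}
with $t_1=t_0$, we arrive at the subcritical bound
\begin{equation}\label{4.5}
 \|u(t)\|_{L^{1,1/2}(\Omega)}\le C\quad\text{for }t\ge T+3R^2.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Decomposing $\Omega$ into dyadic annuli as in \cite{BS}, Lemma 3.1, from \eqref{4.1} we get
\[
 \int_\Omega\big(\Gamma+\sqrt s\,|\nabla_x\Gamma|\big)(x,y,s)|f(y)|\,dy
 \le Cs^{-1/4}\|f\|_{L^{1,1/2}(\Omega)},\quad0<s\le1.
\]
Let $\alpha=\frac12+\frac n{2a}<1$. For $t_2\ge T+3R^2$ and $t_2<t\le t_2+R^2$, Duhamel's
formula and \eqref{4.5} give
\[
 \|\nabla v(t)\|_{L^\infty}\le C(t-t_2)^{-1/2}+C\int_{t_2}^t(t-s)^{-\alpha}\|\nabla v(s)\|_{L^\infty}ds.
\]
By Gronwall's inequality for weakly singular kernels, $|\nabla v|\le C$, and thus
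$\|B(t)\|_{L^a}\le C$, for $t\ge T+4R^2$. For $t_2\ge T+4R^2$ we then have
\[
 \|u(t)\|_{L^\infty}\le C(t-t_2)^{-1/4}+C\int_{t_2}^t(t-s)^{-\alpha}\|u(s)\|_{L^\infty}ds,
\]
so $u\le C$ for $t\ge T+5R^2$. Finally, \eqref{2.1} and \eqref{2.3} bound $w$ for
$t\ge T+6R^2$.
\end{proof}

\subsection{Depletion of the signal}
It remains to show that the hypothesis of Lemma \ref{lem4.1} eventually holds for any data.

\begin{lemma}\label{lem4.2}
As $t\to\infty$ we have $\|v(t)\|_{L^\infty}\to0$, at a rate that depends only on
$\Omega,\phi,S_0,K,m$ and $\|w_0\|_{L^3}$.
\end{lemma}

\begin{proof}
Let $k=m/(2|\Omega|)$. At least half of the mass lies in $\{u\ge k\}$. By Lemma \ref{lem3.4}
and H\"older's inequality, this set meets $\Omega\times]t-1,t[$ in measure at least $c$, for
every $t\ge1$. For any $\eta>0$, the last assertion of Lemma \ref{lem3.2} then gives
\[
 \int_\Omega v(t)\,dx\le K\eta+C_\eta\int_\Omega u(t)v(t)\,dx,\quad t\ge1.
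\]
The left side is nonincreasing in $t$. Averaging over $[1,t]$ and using \eqref{3.11}, we get
$\|v(t)\|_{L^1}\le K\eta+C_\eta/(t-1)$. Thus $v(t)\to0$ in $L^1$ at a uniform rate.
Lemma \ref{lem3.1}.iii) with $r=R_0$ improves this to convergence in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
If $S_0K<\pi$, let $T=0$ and $\Lambda=K$. Otherwise let $\Lambda=1/S_0$, and by
Lemma \ref{lem4.2} choose $T$ such that $v_j\le\Lambda$ for $t\ge T$ and all $j$.
By Lemma \ref{lem4.1}, for any $T'>T$ the functions $u_j$, $\nabla v_j$, $w_j$ are uniformly
bounded for $t\ge T'$. By \eqref{3.11} we then also have
\begin{equation}\label{4.6}
 \int_{T'}^\infty\!\!\int_\Omega|\nabla u_j|^2dz\le C_{T'}.
\end{equation}
So for $t>T'$ the limit $u$ is a bounded weak solution of $u_t=\dv(\nabla u-uB)$ with zero
flux and with bounded drift $B=S\nabla v+w$.

Smoothness now follows from the usual linear bootstrap; see also \cite{CL}.
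By De Giorgi-Nash theory \cite{LSU}, $u$ is H\"older continuous up to the boundary. Schauder
estimates for the Stokes system \cite{Solonnikov} and for the heat equation give
$w,v\in C^{2+\alpha,1+\alpha/2}$ for some $\alpha>0$. Then $uB$ is H\"older continuous, and so
$u\in C^{1+\alpha,(1+\alpha)/2}$ by \cite{Lieberman}. Hence $\dv(uB)$ is H\"older continuous, and
the Neumann data $uB\cdot\nu$ are of class $C^{1+\alpha,(1+\alpha)/2}$. This gives
$u\in C^{2+\alpha,1+\alpha/2}$. All these bounds are uniform on $\bar\Omega\times[t,t+1]$
for $t\ge T+1$.

By \eqref{4.6} and uniform continuity, $\nabla u(t)\to0$ uniformly. Since the mass is $m$, it
follows that $u(t)\to m/|\Omega|$. Lemma \ref{lem4.2} gives $v(t)\to0$. Finally,
$\mathcal P\nabla\phi=0$, so in \eqref{2.3} we may replace $u$ by $u-m/|\Omega|$, and
\eqref{2.1} shows that $w(t)\to0$ uniformly.
\end{proof}

\subsection{Open problems}
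Can a solution with $S_0K\ge\pi$ and $n\ge3$ become singular before the signal is depleted?
For large $S_0K$ our estimates do not even show that the flux $uS\nabla v$ is integrable.
Is the equation for $u$ satisfied in the sense of distributions? Does Theorem \ref{thm2.1}
remain true with the Navier-Stokes equations in place of \eqref{1.2}? In that case the
scale-invariant bound \eqref{3.2} is no longer available.

\end{document}
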